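# Linear Convergence of the Primal-Dual Gradient Method for Saddle Point Problems without Convexity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the saddle point problem $\min_x\max_y L(x,y)$, where $L$ is smooth but need not be convex in $x$ or concave in $y$. Du and Hu showed that, for bilinearly coupled convex-concave problems, a rank condition can replace strong convexity. We prove that a nonlinear version of this condition can replace convexity altogether. Suppose that $\mu\|z-z'\|\le\|\nabla L(z)-\nabla L(z')\|\le\ell\|z-z'\|$ for all $z,z'$, and let $\kappa=\ell/\mu$. Then the plain primal-dual gradient method, with step sizes of magnitude $1/(2\ell)$ and alternating sign, finds the stationary point in $O(\kappa^2\log\frac1\epsilon)$ iterations from any start. The bound involves neither the dimension nor any regularity of the Hessian. The condition is also necessary for this method to converge linearly, uniformly over linear perturbations of $L$. We extend the result to constrained problems and finite sums. Finally, we show that the condition cannot be weakened to an error bound at the solution, which suffices for convex-concave problems. Under an error bound alone, the query complexity in dimension $d$ is $\kappa^{\Theta(d)}$.

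## 1 Introduction

This paper concerns the problem
$$\min_{x\in\mathbb R^{d_1}}\max_{y\in\mathbb R^{d_2}}L(x,y),\tag{1}$$
where $L$ has a Lipschitz gradient. We write $z=(x,y)$ and look for a stationary point, that is, a zero of $\nabla L$. Under our assumptions there is exactly one, so it is the saddle point of $L$ whenever a saddle point exists.

The basic algorithm for (1) is the primal-dual gradient method, which updates both variables along their partial gradients. Du and Hu [1] analyzed it for
$$L(x,y)=f(x)+y^\top Ax-g(y),\tag{2}$$
with $f$ convex and $g$ strongly convex. They proved linear convergence when $A$ has full column rank, and they closed by asking about nonconvex problems.

The convex-concave theory is now well developed. Optimal linear rates are known for (2) [2], and an error bound gives a linear rate for general couplings [3]. Without convexity or other structure, finding a stationary point of a constrained min-max problem takes exponentially many queries [4]. The rank condition in [1] keeps the Hessian of $L$ uniformly nonsingular, a property that makes sense with no convexity at all. We therefore ask:

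**Is nondegeneracy alone enough for a gradient method to converge linearly?**

The classical approach is to run gradient descent on $\|\nabla L\|^2$ or to use a damped Newton method. The usual guarantees for both depend on a Lipschitz constant of the Hessian, and they give nothing when only the gradient is Lipschitz. We show that the answer is nevertheless yes. It is enough to change the signs of the step sizes in the primal-dual gradient method.

> **Algorithm 1: Primal-Dual Gradient Method with Alternating Signs**
>
> **Inputs:** initial point $(x_0,y_0)$, step size $\eta>0$
>
> **for** $t=0,1,\dots$ **do**
>
> $\qquad x_{t+1}=x_t+(-1)^t\eta\,\nabla_xL(x_t,y_t)$
>
> $\qquad y_{t+1}=y_t+(-1)^t\eta\,\nabla_yL(x_t,y_t)$

This sign pattern is due to Shugart and Altschuler [5], who used it for bilinear and quadratic problems.

### 1.1 Our Contributions

**Linear Convergence without Convexity.** If $\nabla L$ is bi-Lipschitz with condition number $\kappa$, Algorithm 1 converges globally in $O(\kappa^2\log\frac1\epsilon)$ iterations (Theorem 3.1). To our knowledge, no bound depending only on $\kappa$ and the relative accuracy was known for this class, even for algorithms that use Hessians. The proof rests on a potential function that is comparable to $\|\nabla L(z_t)\|^2$ and is nonincreasing for *every* smooth $L$.

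**An Exact Characterization.** Algorithm 1 converges on all linear perturbations of $L$ if and only if each of them has exactly one stationary point. It does so at a uniform linear rate if and only if $\nabla L$ is bi-Lipschitz (Theorem 3.2).

**Extension to Constraints and Finite Sums.** With constraints or nonsmooth convex terms, the same rate holds whenever the solution of the optimality system is Lipschitz in the perturbation (Theorem 4.1). For a sum of $n$ components, $O((n+\sqrt n\,\kappa^2)\log\frac1\epsilon)$ component gradients suffice (Theorem 4.2).

**An Error Bound Is Not Enough.** Suppose the lower Lipschitz bound is required only when one of the two points is the solution. Then every randomized algorithm needs $\kappa^{\Omega(d)}$ queries, even with derivatives of all orders (Theorem 5.1). Grid search is thus optimal up to the constant in the exponent.

### 1.2 Motivating Examples

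**Bilinear Coupling with a Nonconvex Term.** In (2), let $g$ be $\alpha$-strongly convex and $\beta$-smooth, and let $A$ have full column rank and singular values in $[\sigma_{\min},\sigma_{\max}]$. Let $f$ be smooth with $f+\frac\theta2\|\cdot\|^2$ convex, and suppose $m:=\sigma_{\min}^2/\beta-\theta>0$. The case $\theta=0$ is that of [1], and $\theta>0$ allows nonconvex regularizers.

Take two points $z,z'$ and put $\Delta=\|\nabla L(z)-\nabla L(z')\|$. With $q=\nabla_yL(z)$ we have $y=\nabla g^*(Ax-q)$, where $g^*$ is the conjugate of $g$, and likewise at $z'$. The function $f+g^*(A\,\cdot-q)$ is $m$-strongly convex. Its gradient at $x$ is $\nabla_xL(z)$, and its gradient at $x'$ is within $\sigma_{\max}\Delta/\alpha$ of $\nabla_xL(z')$. Hence
$$m\|x-x'\|\le(1+\sigma_{\max}/\alpha)\Delta,\qquad \alpha\|y-y'\|\le\sigma_{\max}\|x-x'\|+\Delta .$$
So $\nabla L$ is bi-Lipschitz, with $1/\mu=(1+\sigma_{\max}/\alpha)^2/m+1/\alpha$.

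**Strongly Interacting Players.** Let $L=y^\top Ax+h(x,y)$, with $A$ square and $h$ any $\theta$-smooth function. If $\theta<\sigma_{\min}(A)$, we may take $\mu=\sigma_{\min}(A)-\theta$.

**Rotating Curvature.** Any $C^2$ function whose Hessians have singular values in $[\mu,\ell]$ qualifies, by Fact 2.2 below. For an example on $\mathbb R^2$, put $\zeta=x+\mathrm iy$ and
$$L=\tfrac12\operatorname{Re}(\zeta^2e^{\mathrm i\varphi}),\qquad\varphi=\tfrac1{20}\log(1+|\zeta|^2).$$
Its Hessian is within $1/3$ of the quadratic form $v\mapsto\operatorname{Re}(v^2e^{\mathrm i\varphi})$, whose eigenvalues are $\pm1$. Thus $\kappa\le2$, although the convex and concave directions trade places infinitely often.

### 1.3 Comparison with Previous Results

| Paper | Convex-concave | Nondegeneracy | Other requirements |
|---|---|---|---|
| Du and Hu [1] | Yes | $A$ has full column rank | Form (2), $g$ strongly convex |
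| Tseng [3] | Yes | Error bound | None |
| Azizian et al. [6], extragradient | Yes | Bi-Lipschitz gradient | None |
| Abernethy et al. [7] | No | Uniformly nonsingular Hessian | Lipschitz Hessian, Hessian-vector products |
| **This paper** | **No** | Bi-Lipschitz gradient | **None** |

*Table 1: Assumptions, besides smoothness, that give global linear convergence.*

The closest guarantee is that of Abernethy, Lai and Wibisono [7]. They show that gradient descent on $\frac12\|\nabla L\|^2$ takes $O((\kappa^2+MG/\mu^2)\log\frac1\epsilon)$ iterations, where $M$ is the Lipschitz constant of the Hessian and $G$ bounds the gradient norm. The second term can be arbitrarily large for fixed $\kappa$. Theorem 3.1 removes it.

The closest algorithm is that of Shugart and Altschuler [5], whose results concern bilinear, quadratic and convex-concave objectives. They observe that a positive and a negative step cancel to first order and leave a second-order movement. Under our assumptions, the error of a second-order expansion can be as large as this movement, so we use function values instead. Our potential is related in spirit to the regularized Nikaido–Isoda merit function [8].

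Other tractable nonconvex classes are defined by interaction dominance [9], weak Minty conditions [10] or two-sided Polyak–Łojasiewicz inequalities [11]. These conditions distinguish descent from ascent, and ours does not. On convex-concave problems, specialized methods such as those of [2] have better rates than Algorithm 1.

Our lower bound uses the hidden-path construction of Hirsch, Papadimitriou and Vavasis [12], which Rubinstein [13] adapted to the Euclidean norm. It also uses the idea of pairing a vector field with a multiplier, as in [4, 14]. Bernasconi et al. [4] prove a $2^{d^{\Omega(1)}}$ query bound on the cube, with no promise of uniqueness or of an error bound. Our additional ingredient is a homogeneous rescaling that makes the objective globally smooth without creating other stationary points.

### 1.4 Paper Organization

Section 2 fixes notation. Section 3 proves the main result and its converse, and Section 4 gives the extensions. Section 5 contains the lower bound, and Section 6 concludes. The remaining proofs are in the appendix.

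## 2 Preliminaries

We use the Euclidean norm for vectors and the operator norm for matrices and higher derivatives. A *tilt* of $L$ is a function $L_c(z)=L(z)-\langle c,z\rangle$.

**Definition 2.1.** A differentiable function $L$ is

- *$\ell$-smooth* if $\|\nabla L(z)-\nabla L(z')\|\le\ell\|z-z'\|$ for all $z,z'$;
- *$\mu$-nondegenerate* if $\|\nabla L(z)-\nabla L(z')\|\ge\mu\|z-z'\|$ for all $z,z'$.

Tilts preserve both properties. We use two classical facts.

**Fact 2.1.** If $L$ is $\ell$-smooth, then $|L(z+v)-L(z)-\langle\nabla L(z),v\rangle|\le\frac\ell2\|v\|^2$.

**Fact 2.2.** (i) (Invariance of domain.) A continuous bijection of $\mathbb R^d$ is a homeomorphism.

(ii) (Hadamard.) If $G:\mathbb R^d\to\mathbb R^d$ is $C^1$ and $\|DG(z)^{-1}\|\le1/\mu$ everywhere, then $G$ is a bijection with a $\frac1\mu$-Lipschitz inverse.

## 3 Linear Convergence of the Primal-Dual Gradient Method

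We make two assumptions and write $\kappa=\ell/\mu$.

**Assumption 3.1.** $L$ is $\ell$-smooth.

**Assumption 3.2.** $L$ is $\mu$-nondegenerate, with $\mu>0$.

**Theorem 3.1.** *Under Assumptions 3.1 and 3.2, run Algorithm 1 with $\eta=\frac1{2\ell}$, and define*
$$P_t:=\frac{(-1)^t}{\eta}\big(L(z_{t+1})-L(z_t)\big)-\frac12\|\nabla L(z_t)\|^2 .$$
*Then for all $t\ge0$,*
$$\frac14\|\nabla L(z_t)\|^2\le P_t\le\frac34\|\nabla L(z_t)\|^2\qquad\text{and}\qquad P_{t+1}\le\Big(1-\frac1{12\kappa^2}\Big)P_t .$$

The step lengths therefore decay geometrically, and the iterates converge to a stationary point. Assumption 3.2 makes this point unique and converts gradient norms to distances.

**Corollary 3.1.** *$L$ has exactly one stationary point $z^*$, and*
$$\mu\|z_t-z^*\|\le\|\nabla L(z_t)\|\le\sqrt3\,e^{-t/(24\kappa^2)}\|\nabla L(z_0)\| .$$

The algorithm does not need to know $\mu$. Our next result identifies exactly when it converges.

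**Theorem 3.2.** *Suppose only that Assumption 3.1 holds, and let $\eta=\frac1{2\ell}$.*

1. *Algorithm 1 converges on every tilt $L_c$ from every start if and only if $\nabla L$ is a bijection.*
2. *There are $C$ and $q<1$ such that $\|\nabla L_c(z_t)\|\le Cq^t\|\nabla L_c(z_0)\|$ for every tilt, start and $t$ if and only if Assumption 3.2 holds for some $\mu>0$.*

The factor $\kappa^2$ is optimal for step sizes of magnitude $O(1/\ell)$, even if they are chosen adaptively and separately for the two players. To see this, take $L=\frac\mu2(x_1^2-x_2^2-y^2)$ and $z_0=(1,1,0)$. A primal step of size $\eta'$ multiplies $x_1x_2$ by $1-\eta'^2\mu^2$. Steps bounded by $B/\ell$, with $B<\kappa$, thus give $\|z_t\|^2\ge(1-B^2/\kappa^2)^t\|z_0\|^2$.

If the Hessian happens to be Lipschitz, one can finish with inexact Newton steps [15]. Its Lipschitz constant then enters only through a logarithm.

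**Corollary 3.2.** *If, in addition to Assumptions 3.1 and 3.2, $\nabla^2L$ is $M$-Lipschitz, then the gradient norm can be reduced by a factor $\epsilon\le\frac12$ using*
$$O\Big(\kappa^2\log\Big(2+\frac{M\|\nabla L(z_0)\|}{\mu^2}\Big)+\kappa\log\frac1\epsilon\Big)$$
*gradient evaluations.*

The last term matches the known $\Omega(\kappa\log\frac1\epsilon)$ bound for linear-span methods on bilinear games [16]. The proof is in Appendix A.1.

### 3.1 Proof of Theorem 3.1

For use in Section 4, we allow inexact gradients. Let $s_t=(-1)^t$ and $\eta=\frac1{2\ell}$, and consider
$$z_{t+1}=z_t+s_t\eta\,m_t\tag{3}$$
for arbitrary vectors $m_t$. Define
$$e_t:=m_t-\nabla L(z_t),\qquad\delta_t:=m_t-m_{t+1},\qquad P_t:=\frac{s_t}\eta\big(L(z_{t+1})-L(z_t)\big)-\frac12\|m_t\|^2 .$$
Algorithm 1 is the case $e_t=0$. By Fact 2.1, every vector $v$ satisfies
$$\Big|\frac{s_t}{\eta}\big(L(z_t+s_t\eta v)-L(z_t)\big)-\langle m_t-e_t,v\rangle\Big|\le\frac14\|v\|^2 .\tag{4}$$
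The first two steps use only smoothness.

**Step 1: Comparing the Potential with the Gradient.**

**Proposition 3.1.** $\ \frac14\|m_t\|^2\le P_t+\langle e_t,m_t\rangle\le\frac34\|m_t\|^2$.

*Proof.* Apply (4) with $v=m_t$. ∎

**Step 2: Bounding the Decrease of the Potential.**

**Proposition 3.2.** $\ P_t-P_{t+1}\ge\frac14\|\delta_t\|^2-\langle e_t,\delta_t\rangle$.

*Proof.* Since $s_{t+1}=-s_t$, the value $L(z_{t+1})$ cancels from $P_t-P_{t+1}$. Also $\|m_t\|^2-\|m_{t+1}\|^2=2\langle m_t,\delta_t\rangle-\|\delta_t\|^2$. Hence
$$P_t-P_{t+1}=\frac{s_t}\eta\big(L(z_{t+2})-L(z_t)\big)-\langle m_t,\delta_t\rangle+\frac12\|\delta_t\|^2 .$$
We have $z_{t+2}=z_t+s_t\eta\delta_t$. By (4) with $v=\delta_t$, the first term on the right is at least $\langle m_t-e_t,\delta_t\rangle-\frac14\|\delta_t\|^2$. ∎

Here smoothness is applied only to the net displacement over two steps. Its cost is therefore proportional to $\|\delta_t\|^2$, however much the Hessian varies between $z_t$ and $z_{t+1}$.

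**Step 3: Using Nondegeneracy.** Assumption 3.2 and (3) give
$$\|\delta_t-e_t+e_{t+1}\|=\|\nabla L(z_t)-\nabla L(z_{t+1})\|\ge\mu\eta\|m_t\|=\frac{\|m_t\|}{2\kappa}.\tag{5}$$
Now let all errors be zero. Proposition 3.1 is the first claim of the theorem. Combining it with Proposition 3.2 and (5) yields
$$P_t-P_{t+1}\ge\frac14\|\delta_t\|^2\ge\frac{\|m_t\|^2}{16\kappa^2}\ge\frac{P_t}{12\kappa^2}.\qquad∎$$

The gradient structure is essential. Let $S$ be the cyclic shift on $\mathbb R^d$ and let $b$ be the first basis vector. The field $Sz-b$ is bi-Lipschitz with $\kappa=1$, yet a linear-span method started at $0$ cannot reduce its norm in fewer than $d$ steps.

### 3.2 Proof of Theorem 3.2

*Part 1.* Suppose $\nabla L$ is a bijection. Fix a tilt and put $G_t=\nabla L_c(z_t)$. Propositions 3.1 and 3.2 give
$$\|G_t\|^2\le3\|G_0\|^2,\qquad\sum_t\|G_t-G_{t+1}\|^2\le4P_0 .$$
By Fact 2.2(i), the inverse of $\nabla L_c$ is uniformly continuous on bounded sets. Hence $z_{t+1}-z_t\to0$. This says that $G_t\to0$, so $z_t$ converges to the stationary point.

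Conversely, suppose the algorithm always converges. Its limit is a stationary point of $L_c$, so $\nabla L$ is onto. Suppose $\nabla L(a)=\nabla L(b)$ with $a\ne b$, and take $c=\nabla L(a)-(b-a)/\eta$. The iterates from $z_0=a$ are then $a,b,a,b,\dots$, a contradiction.

*Part 2.* Sufficiency is Corollary 3.1. For necessity, the assumed bound shows that every trajectory converges and has length at most $\frac{\eta C}{1-q}\|\nabla L_c(z_0)\|$. By Part 1, $\nabla L$ is injective. Given $z$ and $z'$, take $z_0=z$ and $c=\nabla L(z')$. The limit must be $z'$, so
$$\|z-z'\|\le\frac{\eta C}{1-q}\|\nabla L(z)-\nabla L(z')\|.\qquad∎$$

## 4 Extension to Constraints and Finite Sums

The even iterates move slowly, and so do the odd ones. We can therefore maintain one gradient estimate along each subsequence. Both extensions follow from the next lemma.

**Lemma 4.1.** *Let Assumptions 3.1 and 3.2 hold. Suppose that the possibly random vectors $m_t$ in (3) have finite second moments and satisfy, for some $p\in(0,1]$,*
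$$\mathbb E\|e_{t+2}\|^2\le(1-p)\,\mathbb E\|e_t\|^2+\frac p{64}\,\mathbb E\|\delta_t\|^2\qquad(t\ge0).\tag{6}$$
*Define $Q_t:=\mathbb E\big[P_t+(\frac4p-1)\|e_t\|^2+\frac4p\|e_{t+1}\|^2\big]$. Then*
$$Q_{t+1}\le\Big(1-\frac1{72\kappa^2+4/p}\Big)Q_t,\qquad\mathbb E\|m_t\|^2\le8Q_t,\qquad\mathbb E\|\nabla L(z_t)\|^2\le9Q_t .$$

First consider
$$\min_x\max_y\ L(x,y)+h_1(x)-h_2(y),$$
where $h_1,h_2$ are proper, closed and convex. They may be indicators of constraint sets. Put $h(z)=h_1(x)+h_2(y)$ and $J=\operatorname{diag}(I_{d_1},-I_{d_2})$. The optimality condition is $0\in T(z)$, where $T:=J\nabla L+\partial h$. We assume a global form of Robinson's strong regularity [17].

**Assumption 4.1.** $\|a-a'\|\ge\mu\|z-z'\|$ whenever $a\in T(z)$ and $a'\in T(z')$.

The argument for the first example of Section 1.2 verifies this assumption for any $h_1$ when $h_2=0$. Let $\lambda=2\ell$, and define
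$$S_z(u):=\operatorname{prox}_{h/\lambda}\big(z-J\nabla L(u)/\lambda\big).$$

> **Algorithm 2: Proximal Version**
>
> **for** $t=0,1,\dots$ **do**
>
> $\qquad$ obtain $u_t$ by applying $S_{z_t}$ four times to $u_{t-2}$ (to $z_t$ if $t\le1$)
>
> $\qquad z_{t+1}=z_t+\frac{(-1)^t}2J(z_t-u_t)$

**Theorem 4.1.** *Under Assumptions 3.1 and 4.1, exactly one point $z^*$ satisfies $0\in T(z^*)$. With $\hat\kappa=1+2\ell/\mu$ and an absolute constant $C$, Algorithm 2 gives*
$$\|u_t-z^*\|^2\le C\hat\kappa^2\Big(1-\frac1{80\hat\kappa^2}\Big)^t\|z_0-z^*\|^2 .$$

Next let $L=\frac1n\sum_{i=1}^nL_i$. Only the average needs to be nondegenerate.

**Assumption 4.2.** $\frac1n\sum_i\|\nabla L_i(z)-\nabla L_i(z')\|^2\le\ell^2\|z-z'\|^2$ for all $z,z'$.

We run (3) with the PAGE estimator [18] on each parity class. Let $p=1/\sqrt n$, and let $m_0,m_1$ be exact gradients. For $t\ge2$, set $m_t=\nabla L(z_t)$ with probability $p$. Otherwise draw $b=\lceil16\sqrt n\rceil$ independent uniform indices $i_1,\dots,i_b$ and set
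$$m_t=m_{t-2}+\frac1b\sum_{j=1}^b\big(\nabla L_{i_j}(z_t)-\nabla L_{i_j}(z_{t-2})\big).$$

**Theorem 4.2.** *Under Assumptions 3.2 and 4.2, for $\epsilon\le\frac12$, this method reaches $\mathbb E\|\nabla L(z_t)\|^2\le\epsilon^2\|\nabla L(z_0)\|^2$ using $O\big((n+\sqrt n\,\kappa^2)\log\frac1\epsilon\big)$ component gradients in expectation.*

The proofs are in Appendix A.2.

## 5 A Lower Bound under an Error Bound

Taking $z'=z^*$ in Assumption 3.2 gives the *error bound*
$$\|\nabla L(z)\|\ge\mu\|z-z^*\|\qquad\text{for all }z.\tag{7}$$
For smooth convex-concave functions, (7) makes the extragradient method converge at a dimension-free linear rate [3].

For general smooth functions on $\mathbb R^d\times\mathbb R^d$, it permits grid search. If the current gradient has norm $G$, then $z^*$ lies within distance $G/\mu$. A $\frac G{2\ell}$-net of that ball has at most $(5\kappa)^{2d}$ points, and one of them has gradient norm at most $G/2$. We show that this is essentially the best possible. A *local query* returns the value and all derivatives of a function at a chosen point.

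**Theorem 5.1.** *There are absolute constants $c_0>0$ and $\kappa_0$ with the following property. For all $d\ge26$ and $\kappa\ge\kappa_0$, there is a distribution over $1$-smooth $C^\infty$ functions $L$ on $\mathbb R^d\times\mathbb R^d$ such that:*

1. *$L$ has a unique stationary point $z^*$, with $\|z^*\|\le5$, and (7) holds with $\mu=1/\kappa$.*
2. *$L$ is strongly convex in $x$ and strongly concave in $y$ near $z^*$.*
3. *Any randomized algorithm making at most $\kappa^{c_0d}$ local queries outputs a point within $1/\kappa$ of $z^*$ with probability at most $1/4$.*

The theorem also shows that the threshold $\sigma_{\min}^2/\beta$ in our first example cannot be raised. Let $\Lambda$ be one of these hard functions and let $a>0$. In (2), take $f=a\Lambda-\frac12\|\cdot\|^2$, $A=I$ and $g=\frac12\|\cdot\|^2$. Then $\theta=1+a$ and $\sigma_{\min}^2/\beta=1$, and the only stationary point is $(z^*,z^*)$.

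### 5.1 Proof of Theorem 5.1

We start from a smooth vector field with a hidden zero. It is constructed in Appendix A.3.

**Lemma 5.1.** *There are absolute constants $r_0>0$ and $C$ such that the following holds. Let $d\ge26$, $0<r\le r_0$, $\rho=r^4$ and $N=\lfloor r^{-(d-1)/12}\rfloor-1$. There is a random $C^\infty$ map $F:\mathbb R^d\to\mathbb R^d$, with a zero $\xi^*$ of norm at most $5$, such that:*

1. *$V(\xi):=F(\xi)-\xi$ vanishes for $\|\xi\|\ge8$, and $V$, $DV$, $D^2V$ are bounded by $r^{-C}$.*
2. *$F(\xi)=D_0(\xi-\xi^*)$ for $\|\xi-\xi^*\|\le\rho$, where $D_0=\operatorname{diag}(1,\dots,1,20)$. Elsewhere $\|F(\xi)\|\ge\rho$.*
3. *An algorithm making at most $N/18$ local queries to $F$ queries a point within $\rho$ of $\xi^*$ with probability at most $1/4$.*

**Step 1: Turning the Field into a Smooth Objective.** Use the orthogonal coordinates $v=(x+y)/\sqrt2$ and $w=(x-y)/\sqrt2$. Define
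$$\Lambda(v,w):=s\,\langle w,F(v/s)\rangle,\qquad s:=\sqrt{1+\|w\|^2}.$$
Then $\Lambda=\langle w,v\rangle+H(v,w,1)$, where
$$H(v,w,a):=\sigma\langle w,V(v/\sigma)\rangle,\qquad\sigma=\sqrt{a^2+\|w\|^2}.$$
The function $H$ is positively homogeneous of degree two, so its Hessian is determined by its values at $\sigma=1$. There the Hessian vanishes for $\|v\|>8$, and it is $O(r^{-C})$ otherwise by the chain rule. Thus $\Lambda$ is $r^{-C'}$-smooth for an absolute constant $C'>0$.

Let $z^*$ be the point $(v,w)=(\xi^*,0)$. Near $z^*$,
$$\Lambda=\langle w,D_0(v-s\xi^*)\rangle=\langle w,D_0(v-\xi^*)\rangle+O(\|w\|^3).$$
So $z^*$ is stationary, and the Hessian there is $\operatorname{diag}(D_0,-D_0)$ in the coordinates $(x,y)$. This proves Part 2.

**Step 2: Verifying the Error Bound.** Write $\xi=v/s$ and $G=\|\nabla\Lambda(z)\|$. If $\|\xi\|>10$, then $\nabla\Lambda=(w,v)$ and $\|z\|\ge10$, so $\|z-z^*\|\le\frac32G$.

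Suppose $\|\xi\|\le10$. Differentiation gives
$$\nabla_v\Lambda=DF(\xi)^\top w,\qquad\nabla_w\Lambda+\langle\nabla_v\Lambda,\xi\rangle\frac ws=s\Big(I+\frac{ww^\top}{s^2}\Big)F(\xi).$$
The matrix in parentheses is at least $I$, so $s\|F(\xi)\|\le11G$. Since $\|\xi-\xi^*\|\le15$, Lemma 5.1(2) gives $\|F(\xi)\|\ge\frac\rho{15}\|\xi-\xi^*\|$. Therefore
$$s\|\xi-\xi^*\|\le165\,G/\rho .$$
If $\|\xi-\xi^*\|\le\rho$, then $\|w\|\le\|D_0w\|\le G$. Otherwise $\|w\|\le s\le s\|F(\xi)\|/\rho$. In both cases $\|w\|\le11G/\rho$. Using $s-1\le\|w\|$, we conclude that
$$\|z-z^*\|\le s\|\xi-\xi^*\|+5(s-1)+\|w\|\le231\,G/\rho .$$

**Step 3: Choosing the Parameters.** Put $r=\kappa^{-1/(C'+5)}$ and $L=r^{C'}\Lambda$. Choose $\kappa_0$ so that $r\le\min\{r_0,1/231\}$. Then $L$ is $1$-smooth and satisfies (7) with $\mu=r^{C'+5}=1/\kappa$. This proves Part 1.

A local query to $L$ at $(v,w)$ can be answered by one local query to $F$ at $v/s$. If the output $z$ is within $1/\kappa$ of $z^*$, then
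$$\|v/s-\xi^*\|\le\|v-\xi^*\|+5\|w\|\le6/\kappa\le\rho .$$
Treat the output as one more query. By Lemma 5.1(3), an algorithm with at most $N/18-1$ queries succeeds with probability at most $1/4$. This number is at least $\kappa^{c_0d}$ for an absolute $c_0>0$. ∎

## 6 Conclusion

A bi-Lipschitz gradient is enough for global, dimension-free linear convergence, and the primal-dual gradient method achieves it once its step sizes alternate in sign. The corresponding condition at the solution alone leaves the problem exponentially hard.

We have not determined the optimal power of $\kappa$ for unrestricted first-order methods. Under Assumptions 3.1 and 3.2 alone, the best bounds we know are $\Omega(\kappa\log\frac1\epsilon)$ and $O(\kappa^2\log\frac1\epsilon)$. It remains open whether the rate for quadratics can be attained with no regularity of the Hessian.

## Appendix A: Omitted Proofs

### A.1 Proof of Corollary 3.2

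Run Algorithm 1 until $G:=\nabla L(z)$ has norm at most $\mu^2/(4M)$. By Corollary 3.1, this accounts for the first term.

The eigenvalues of $H:=\nabla^2L(z)$ have magnitude in $[\mu,\ell]$. A scaled Chebyshev polynomial in $\lambda^2$ gives a polynomial $q(\lambda)=1+\lambda q_1(\lambda)$ of degree $O(\kappa)$, with $|q|\le\frac18$ for $\mu\le|\lambda|\le\ell$. The vector $q_1(H)G$ requires $O(\kappa)$ products with $H$. Each product can be approximated to any prescribed accuracy by one difference of gradients.

We thus obtain $v$ with $\|Hv+G\|\le\|G\|/4$, and hence $\|v\|\le5\|G\|/(4\mu)$. Then
$$\|\nabla L(z+v)\|\le\frac{\|G\|}4+\frac M2\|v\|^2\le\frac{\|G\|}2 .$$
Repeat this step $O(\log\frac1\epsilon)$ times. ∎

### A.2 Proofs for Section 4

**Proof of Lemma 4.1.** Put
$$a_t=\mathbb E\|e_t\|^2,\qquad M_t=\mathbb E\|m_t\|^2,\qquad D_t=\mathbb E\|\delta_t\|^2,\qquad\Delta_t=\frac{D_t}{16}+a_t+a_{t+1}.$$
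We have $\langle e_t,\delta_t\rangle\le2\|e_t\|^2+\frac18\|\delta_t\|^2$. So Proposition 3.2 and (6) give
$$Q_t-Q_{t+1}\ge\frac{D_t}8-2a_t+\Big(\frac4p-1\Big)a_t+a_{t+1}-\frac4p\,a_{t+2}\ge\Delta_t .$$
By (5) and Cauchy–Schwarz, $M_t/(4\kappa^2)\le(16+1+1)\Delta_t$. Proposition 3.1 and Young's inequality give
$$M_t/8-2a_t\le\mathbb EP_t\le M_t+a_t .$$
The upper bound yields $Q_t\le M_t+\frac4p(a_t+a_{t+1})\le(72\kappa^2+\frac4p)\Delta_t$, which proves the contraction. The lower bound yields $Q_t\ge M_t/8+a_t$. Finally, $\mathbb E\|m_t-e_t\|^2\le9(M_t/8+a_t)$ by Cauchy–Schwarz. ∎

**Proof of Theorem 4.1.** We apply Lemma 4.1 to the saddle envelope of the problem, which is also used in [9].

*Step 1: The Envelope.* The map $S_z(u)$ is $\frac12$-Lipschitz in $u$ and $1$-Lipschitz in $z$. It therefore has a unique fixed point $R(z)$, and $R$ is $2$-Lipschitz. The fixed-point equation is equivalent to
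$$a(z):=\lambda(z-R(z))\in T(R(z)).\tag{8}$$
For $u=(u_x,u_y)$, let
$$K(z,u):=L(u)+h_1(u_x)-h_2(u_y)+\frac\lambda2\langle J(u-z),u-z\rangle .$$
This function is convex in $u_x$ and concave in $u_y$. By (8), $R(z)$ is its saddle point. Define $\hat L(z):=K(z,R(z))$.

Given $z,z'$, put $\tilde u=(R(z)_x,R(z')_y)$. The saddle inequalities and the Lipschitz bound on $R$ give
$$\hat L(z')-\hat L(z)\le K(z',\tilde u)-K(z,\tilde u)=\langle Ja(z),z'-z\rangle+O(\lambda\|z'-z\|^2).$$
The point $(R(z')_x,R(z)_y)$ gives the matching lower bound. Hence $\nabla\hat L=Ja$.

*Step 2: Its Condition Number.* Let $\Delta$ denote differences between $z$ and $z'$, so that $\Delta z=\Delta R+\Delta a/\lambda$. Monotonicity of $\partial h$ and (8) give $\langle\Delta a,\Delta R\rangle\ge-\ell\|\Delta R\|^2$. Expanding $\|\Delta z\|^2$ with $\lambda=2\ell$ then shows that $\|\Delta a\|\le\lambda\|\Delta z\|$. Assumption 4.1 gives $\|\Delta z\|\le(1/\mu+1/\lambda)\|\Delta a\|$.

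So $\hat L$ is $\lambda$-smooth and nondegenerate, with condition number $\hat\kappa$. By Corollary 3.1 it has a unique stationary point $z^*$. By (8), its stationary points are exactly the zeros of $T$.

*Step 3: The Errors.* Algorithm 2 is iteration (3) for $\hat L$, with $\eta=1/(2\lambda)$ and $m_t=\lambda J(z_t-u_t)$. Thus $\|e_t\|=\lambda\|u_t-R(z_t)\|$, and
$$\|e_{t+2}\|\le\frac\lambda{16}\|u_t-R(z_{t+2})\|\le\frac{\|e_t\|+2\lambda\|z_{t+2}-z_t\|}{16}=\frac{\|e_t\|+\|\delta_t\|}{16}.$$
Squaring gives (6) with $p=\frac12$.

For $t=0,1$ we have $\|e_t\|\le\|\nabla\hat L(z_t)\|/16$. Also $\|\nabla\hat L(z_1)\|\le\|\nabla\hat L(z_0)\|+\|m_0\|/2$. Hence $Q_0=O(\lambda^2\|z_0-z^*\|^2)$. Finally,
$$\lambda\|u_t-z^*\|\le\|m_t\|+\hat\kappa\|\nabla\hat L(z_t)\|\le6\hat\kappa\sqrt{Q_t},$$
and Lemma 4.1 completes the proof. ∎

**Proof of Theorem 4.2.** Assumption 4.2 implies that $L$ is $\ell$-smooth. Condition on everything that precedes the choice of $m_{t+2}$. With probability $p$, the error $e_{t+2}$ is zero. Otherwise it equals $e_t$ plus a mean-zero term with second moment at most
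$$\frac{\ell^2\|z_{t+2}-z_t\|^2}b=\frac{\|\delta_t\|^2}{4b}\le\frac p{64}\|\delta_t\|^2 .$$
This gives (6). Since $Q_0\le\frac34\|\nabla L(z_0)\|^2$, Lemma 4.1 shows that $O((\kappa^2+\sqrt n)\log\frac1\epsilon)$ iterations suffice. The first two cost $2n$ component gradients in total. Each later one costs at most $pn+2b=O(\sqrt n)$ in expectation. ∎

### A.3 Proof of Lemma 5.1

Let $k=d-1$. We call the first $k$ coordinates *horizontal* and the last one the *height*, and we write $\mathbf e$ for the last basis vector. All constants are independent of $d$, and $r_0\le2^{-6}$ is sufficiently small.

**Step 1: Choosing the Vertices.** We claim that there are points $q_0=0,q_1,\dots,q_N\in\mathbb R^k$, at mutual distances at most $2$, such that
$$\Big\|\sum_ia_iq_i\Big\|\ge r\max_i|a_i|\tag{9}$$
whenever $\sum_ia_i=0$ and at most six of the $a_i$ are nonzero.

Draw $N+1$ points independently and uniformly from the unit ball. If (9) fails, some point is within $r$ of a combination of five others with coefficients in $[-1,1]$. For five fixed points, these combinations have an $r$-net of size at most $(6/r)^5$. The failure probability is therefore at most
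$$(N+1)^6(6/r)^5(2r)^k\le r^{-k/2}\,r^{-8}\,r^{5k/6}<1,$$
because $k\ge25$. Fix a successful choice and translate it so that $q_0=0$.

**Step 2: Building the Hidden Curve.** Let $\pi$ be a uniformly random permutation of $\{0,\dots,N\}$ with $\pi(0)=0$. Define $\Gamma(j)=(q_{\pi(j)},3)$ for $j=0,\dots,N$, and interpolate linearly. Extend $\Gamma$ by two vertical rays:
$$\Gamma(t)=(0,3+t)\quad(t\le0),\qquad\Gamma(t)=(q_{\pi(N)},3+t-N)\quad(t\ge N).$$
Let $\gamma=\Gamma*\phi$, where $\phi$ is a fixed smooth even probability density supported in $[-\frac14,\frac14]$. This curve has the following properties:

- It agrees with $\Gamma$ outside $(-\frac14,N+\frac14)$, and its height is nondecreasing.
- Its first four derivatives are bounded by an absolute constant, and $\|\gamma'\|\le2$.
- Its horizontal part is always a convex combination of at most three consecutive points $q_{\pi(j)}$.

We also have
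$$\|\gamma(t')-\gamma(t)\|\ge r_1\min\{|t'-t|,1\},\qquad r_1:=r/18.\tag{10}$$
To prove this, let $t<t'$ and $\Delta=\min\{t'-t,1\}$. Write
$$\gamma(t')-\gamma(t)=\sum_{j\in\mathbb Z}w_j\big(\Gamma(j+1)-\Gamma(j)\big),\qquad w_j=\int_t^{t'}\mathbf 1_{[j,j+1]}*\phi\ \ge0 .$$
The integrands sum to one, and at most three of them are nonzero somewhere on $[t,t+\Delta]$. So some $w_j$ is at least $\Delta/3$. If $j<0$ or $j\ge N$, the heights differ by at least $\Delta/3$.

Otherwise, the horizontal difference is $\sum_ia_iq_{\pi(i)}$, where $a$ is the difference of the two vectors of convex weights. It has at most six nonzero entries, and $\sum_{i>j}a_i=w_j$. Hence $\max_i|a_i|\ge\Delta/18$, and (9) gives (10).

Call the set of points at distance less than $3\rho$ from $\gamma$ the *tube*. For $\xi$ in the tube, (10) shows that the parameters $t$ with $\|\xi-\gamma(t)\|\le3\rho$ span an interval of length at most $6\rho/r_1$. On this interval $\|\xi-\gamma(t)\|=O(r^3)$. Since $\|\gamma'\|\ge r_1$, we get
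$$\frac{d^2}{dt^2}\,\frac12\|\xi-\gamma(t)\|^2=\|\gamma'\|^2-\langle\xi-\gamma,\gamma''\rangle\ge r_1^2/2 .$$
There is therefore a unique nearest parameter $\tau(\xi)$. Put
$$\nu:=\xi-\gamma(\tau),\qquad\mathbf t:=\gamma'(\tau)/\|\gamma'(\tau)\|.$$
Then $\nu\perp\mathbf t$ and $\langle\mathbf t,\mathbf e\rangle\ge0$. By the implicit function theorem, $\tau$ is smooth, with
$$\nabla\tau=\frac{\gamma'(\tau)}{\|\gamma'(\tau)\|^2-\langle\nu,\gamma''(\tau)\rangle}.$$
Differentiating this formula shows that the first two derivatives of $\tau$, $\nu$ and $\mathbf t$ are bounded by $r^{-O(1)}$.

**Step 3: Defining the Field.** Fix a smooth nondecreasing function $\psi$ that equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and satisfies $\psi(a)=a$ on $[\frac14,\frac34]$. For $\xi$ in the tube, let $h$ be its height and let $u=\|\nu\|^2/\rho^2$. Define
$$\chi=\psi(3-u)\psi(h-1)\psi(6-h),\qquad\Omega=\psi(4-u)\psi(h+2)\psi(7-h),\qquad\omega=\psi(2-u)\psi(5-h),$$
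$$F(\xi):=(1-\chi)\xi+\chi\nu+10\,\Omega\,(1-2\omega)\,\mathbf t .$$
Outside the tube, set $F(\xi)=\xi$.

The two formulas agree unless $u\le4$ and $-2\le h\le7$. In that region $\|\xi\|<8$, and so $\|(1-\chi)\xi+\chi\nu\|<8$. Thus $F$ is smooth, and Part 1 follows from Step 2.

For Part 2, let $\xi^*=(q_{\pi(N)},9/2)$, which has norm less than $5$. Outside the tube, $\|F(\xi)\|\ge3\rho$, because the origin lies on $\gamma$. Inside the tube, if $h\le2$ or $h\ge4$, then $\mathbf t=\mathbf e$ and $\nu$ is horizontal. The following cases cover the tube.

| Region | Form of $F$ | Conclusion |
|---|---|---|
| $u\ge1$, $h\le2$ | horizontal part is $\nu$ | $\lVert F\rVert\ge\rho$ |
| $u\le1$, $h\le-1$ | vertical part is $h-10\Omega$ | $\lVert F\rVert\ge1$ |
| $u\le1$, $-1\le h\le4$ | last term is $-10\mathbf t$ | $\lVert F\rVert\ge2$ |
| $1\le u\le2$, $2\le h\le5$ | $\nu$ plus a multiple of $\mathbf t$ | $\lVert F\rVert\ge\rho$ |
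| $u\le3$, $2\le h\le6$, and ($u\ge2$ or $h\ge5$) | last term is $10\mathbf t$ | $\lVert F\rVert\ge2$ |
| $h\ge2$, and ($u\ge3$ or $h\ge6$) | $\xi+10\Omega\mathbf t$ | $\langle F,\mathbf e\rangle\ge2$ |
| $u\le1$, $4\le h\le5$ | $\nu+10(1-2\psi(5-h))\mathbf e$ | see below |

In the last region, $F=D_0(\xi-\xi^*)$ when $|h-\frac92|\le\frac14$, and $\|F\|\ge5$ otherwise. The first of these two sets contains the ball of radius $\rho$ around $\xi^*$. Since $D_0\succeq I$, Part 2 follows.

**Step 4: Counting Queries.** Consider a *path oracle* that, given a label $i$, returns its predecessor and successor in the order $\pi$, or reports that one of them is absent. We simulate a local query to $F$ at $\xi$ with at most three path queries.

First look for a convex combination of at most three of the points $q_i$ that lies within $3\rho$ of the horizontal part of $\xi$. This needs no queries. If there is none, then $\xi$ is outside the tube, and $F$ is the identity near $\xi$. Otherwise, let $i=\pi(j)$ be the label of largest weight, and query $i$ and its neighbors.

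Suppose $\xi$ is in the tube. By (9), the weights just found differ from those of $\gamma(\tau(\xi))$ by at most $6\rho/r<1/3$. So $q_i$ has positive weight in $\gamma(\tau(\xi))$. This means that $|\tau(\xi)-j|<\frac54$, or that $j\in\{0,N\}$ and the nearest point lies on the adjacent ray.

The three answers determine this part of the curve up to a shift of the parameter, and $F$ does not depend on the shift. We can therefore decide whether $\xi$ is in the tube and compute $F$ near $\xi$. Moreover, if $\|\xi-\xi^*\|\le\rho$, the queried label $i$ is $\pi(N)$.

It remains to bound the probability that $\pi(N)$ is queried. Suppose that $j$ path queries have missed it. The revealed edges split the labels into paths, and at least $N-2j$ of these do not contain $0$. Given the answers, all orders of the latter paths are equally likely. So the next query is $\pi(N)$ with probability at most $1/(N-2j)$. Over at most $N/6$ path queries, the total probability is at most $(N/6)/(2N/3)=1/4$. This proves Part 3. ∎
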